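# A short proof that spectral sets are complete in a Kolmogorov numbering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Teutsch's *Noncomputable Spectral Sets* says that, in a suitable Kolmogorov numbering, the sets of minimal indices for the standard equivalence relations have the degrees of the iterated halting problems. We prove it with one diagonal argument and the pigeonhole principle. The proof uses only index-set classifications that the original also uses, and it gives truth-table equivalence in every case. We then give short proofs of two companion theorems.

## 1. Introduction

An effective numbering $\psi$ of the partial computable functions is a *Gödel numbering* if for every partial computable $\theta(e,z)$ there is a computable $t$ with $\psi_{t(e)}=\theta(e,\cdot)$. It is a *Kolmogorov numbering* if $t$ can always be chosen linearly bounded. Fix a Kolmogorov numbering $\varphi$, and let $W_e=\operatorname{dom}\varphi_e$.

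The *spectral set* of an equivalence relation $\sim$ on partial computable functions is
$$\mathrm{MIN}_\psi(\sim)=\{e:(\forall j<e)\ \psi_j\not\sim\psi_e\}.$$
Relations on sets are applied to domains. The complexity of a relation or of an equivalence class is measured on $\varphi$-indices. "Complete" means many-one complete.

Write $A\equiv_{T^{(n)}}B$ for $A^{(n)}\equiv_T B^{(n)}$. Row $y$ of a set $A$ is $\{z:\langle z,y\rangle\in A\}$. Two sets are *Thick-$\sim$* equivalent if all corresponding rows are $\sim$-equivalent. As in [T1], all computable sets count as $m$-equivalent.

**Theorem 1.** *There is a Kolmogorov numbering $\psi$ with the following properties.*

*(a) Let $k\ge1$ and let $\Gamma$ be $\Sigma_k$ or $\Pi_k$. For every equivalence relation $\sim$ in $\Gamma$ that has a $\Gamma$-complete class, $\mathrm{MIN}_\psi(\sim)\equiv_{tt}\emptyset^{(k)}$.*

*(b) For every relation below and every $n\geq 0$, the set $\mathrm{MIN}_\psi(\sim)$ is truth-table equivalent to the indicated jump.*

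| | Relation | Jump |
|---|---|---|
| 1 | same value at $0$, or both undefined there | $\emptyset'$ |
| 2 | equality of functions, or of domains | $\emptyset''$ |
| 3 | equality up to finitely many places ($=^*$) of functions, or of domains | $\emptyset'''$ |
| 4 | $\equiv_m$ | $\emptyset'''$ |
| 5 | $\equiv_{T^{(n)}}$ | $\emptyset^{(n+4)}$ |
| 6 | Thick-$=^*$ | $\emptyset^{(4)}$ |
| 7 | Thick-$\equiv_m$ | $\emptyset^{(4)}$ |
| 8 | Thick-$\equiv_{T^{(n)}}$ | $\emptyset^{(n+5)}$ |

### Previous results

Meyer [M] found the Turing degree of the set of minimal indices of functions. Kinber [K] and Schaefer [Sc] constructed numberings that attain the truth-table degrees in the function versions of lines 1–3.

Teutsch's main theorem is part (b), with only Turing equivalence in lines 5–8. It is the final corollary of Chapter 5 of [T1]; see also the journal version [T2]. Later, Jain, Stephan and Teutsch [JST] showed that the Turing degree in line 3 is attained in every Kolmogorov numbering. Stephan and Teutsch [ST2] showed that the truth-table degree in line 1 depends on the Gödel numbering.

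I know of no proof of the full theorem simpler than Teutsch's. It has four parts:

1. The Forcing Lowness Lemma. This is a Friedberg–Muchnik construction of infinitely many sets, combined with permitting, a lowness argument and iterated jump inversion.
2. Four coding schemes for the different relations.
3. An interleaving and padding argument that merges these into one Kolmogorov numbering.
4. Further Turing reductions that gain the last jump in lines 5–8.

### What is new

The Forcing Lowness Lemma serves to produce many inequivalent programs that collapse into one class when a given statement is true. Our main observation, Lemma 2, is that **a single complete class already yields such programs**, by diagonalization. The argument is the same for $\Sigma_k$ and $\Pi_k$ relations. It replaces part 1 and makes part 4 unnecessary. One explicit numbering, independent of the relation, replaces parts 2 and 3.

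The proof also gives the general statement (a) and truth-table equivalence in lines 5–8.

The self-reference in Lemma 2 is in the tradition of Myhill [My] and Bernardi–Sorbi [BS]. For $\equiv_m$ and $\equiv_T$, its conclusion also follows from the universality theorems of [FFN] and [IMNN], which we do not use. Counting minimal indices in long blocks is an idea taken from [Sc] and [T1].

### Facts used

Beyond the $s$-$m$-$n$ theorem and the basic properties of the arithmetical hierarchy, part (a) uses nothing. To deduce (b), we use the following classical facts. The proof in [T1] also takes all of them as given.

* **(F1)** $\{e:W_e=\omega\}$ is $\Pi_2$-complete. The sets $\{e:W_e\text{ is cofinite}\}$ and $\{e:W_e\text{ is computable}\}$ are $\Sigma_3$-complete [So, §IV.3].
* **(F2)** $\{e:W_e^{(n)}\equiv_T\emptyset^{(n+1)}\}$ is $\Sigma_{n+4}$-complete for each $n\ge0$ (Yates for $n=0$, Schwarz in general; [So, Theorem XII.4.4]).

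Section 2 contains the whole proof of Theorem 1.

## 2. Proof of the main theorem

### 2.1 The diagonal lemma

Let $\Gamma$ be a class of relations on $\omega$ that is closed under computable substitution, disjunction and bounded existential quantification. Suppose it has a universal member $U$, so that every set in $\Gamma$ equals $\{z:U(d,z)\}$ for some $d$. The classes $\Sigma_k$ and $\Pi_k$, for $k\ge1$, have these properties.

**Lemma 2.** *Let $E\in\Gamma$ be an equivalence relation on $\omega$ with a $\Gamma$-complete class $C$, and let $S\in\Gamma$. There is a total computable $g$ such that the terms of the sequence $g(x,0),g(x,1),\dots$ are all equivalent if $x\in S$, and pairwise inequivalent if $x\notin S$.*

*Proof.* Take a computable $h$ with $U(e,z)\iff h(e,z)\in C$, and put $g_e(x,i)=h(e,\langle e,x,i\rangle)$. The set
$$\{\langle e,x,i\rangle:\ x\in S\ \text{ or }\ (\exists j<i)\ g_e(x,j)\mathrel E g_e(x,i)\}$$
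is in $\Gamma$, so it equals $\{z:U(d,z)\}$ for some $d$. Then $g=g_d$ satisfies
$$g(x,i)\in C\iff x\in S\ \text{ or }\ (\exists j<i)\ g(x,j)\mathrel E g(x,i).\tag{1}$$

If $x\in S$, every term lies in $C$.

Suppose $x\notin S$. By (1), a term in $C$ is equivalent to an earlier term, which then also lies in $C$. So there is no first term in $C$, and hence there is none at all. By (1) again, no term is equivalent to an earlier one. ∎

### 2.2 The numbering

Put $\psi_0=\varphi_0$. For $r\ge0$ and $0\le i<2\cdot3^r$, put
$$\psi_{3^r+i}=\begin{cases}\varphi_i&\text{if $r$ is even},\\ \varphi_{\varphi_p(i)}&\text{if } r=2p+1.\end{cases}$$
The second function is nowhere defined if $\varphi_p(i)$ diverges.

This is an effective numbering. If $r$ is the least even number with $3^r>i$, then $\varphi_i$ has the $\psi$-index $3^r+i\le10i+1$. Since $\varphi$ is a Kolmogorov numbering, so is $\psi$.

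**Lemma 3.** *Let $g$ be total computable. Suppose the functions $\varphi_{g(x,i)}$, $i\in\omega$, are all $\sim$-equivalent when $x\in S$, and pairwise inequivalent when $x\notin S$. Then $S\le_{tt}\mathrm{MIN}_\psi(\sim)$.*

*Proof.* Given $x$, compute $p$ with $\varphi_p=g(x,\cdot)$, and let $N=3^{2p+1}\geq 3$. Then $\psi_{N+i}=\varphi_{g(x,i)}$ for all $i<2N$. We claim that
$$x\in S\iff \mathrm{MIN}_\psi(\sim)\cap\{N+1,\dots,3N-1\}=\emptyset.$$

If $x\in S$, all these indices are equivalent to the smaller index $N$.

If $x\notin S$, at least $2N$ classes have their least index below $3N$. At most $N+1<2N$ of those least indices are $\le N$, so one lies in the displayed interval. ∎

### 2.3 Proof of Theorem 1

**(a)** Apply Lemmas 2 and 3 to a $\Gamma$-complete set $S$. This gives $\emptyset^{(k)}\le_{tt}\mathrm{MIN}_\psi(\sim)$.

Conversely, whether $e$ is minimal is a Boolean combination of the statements $\psi_j\sim\psi_e$ for $j<e$. Each is decided by one computably chosen query to $\emptyset^{(k)}$.

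**(b)** For lines 2–8 we check the hypothesis of (a).

*Lines 2 and 3.* The relations are $\Pi_2$ and $\Sigma_3$, respectively. Map $e$ to the function that is $0$ on $W_e$ and undefined elsewhere. By (F1), this shows that the class of the constant function $0$ is complete, both for functions and for domains.

*Line 4.* The relation is $\Sigma_3$. The class of computable sets is complete by (F1).

*Line 5.* The sets $W_e^{(n)}$ are uniformly computable from $\emptyset^{(n+1)}$. Turing equivalence between them is therefore $\Sigma_3$ relative to $\emptyset^{(n+1)}$, that is, $\Sigma_{n+4}$. The class of $\emptyset'$ is complete by (F2).

*Lines 6–8.* Let $\sim$ be a $\Sigma_k$ relation on c.e. sets for which the class of some set $A$ is $\Sigma_k$-complete. Then Thick-$\sim$ is $\Pi_{k+1}$. Every $\Pi_{k+1}$ statement about $x$ can be written as
$$(\forall y)\ W_{f(x,y)}\sim A$$
with $f$ computable. This says that the c.e. set with rows $W_{f(x,y)}$ is Thick-$\sim$ equivalent to the set whose rows all equal $A$. So the class of the latter set is $\Pi_{k+1}$-complete.

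*Line 1.* Let $\varphi_{g(x,i)}(0)$ be $i$ if $x\in\emptyset'$, and undefined otherwise. Lemma 3, with $S$ the complement of $\emptyset'$, gives the lower bound. For the upper bound, each instance of the relation is decided by two $\Sigma_1$ questions: whether either computation halts, and whether both halt with the same value. ∎

## 3. Two companion theorems

The thesis has two other headline results, both valid in every Gödel numbering. In this section $W_e$ refers to an arbitrary Gödel numbering.

Write $J_e(X)=X\oplus W_e^X$. We use the Sacks jump theorem in its standard uniform, relativized form ([Sa1], [Sa2], [So, §VIII.3]). The original proofs of both results also rest on that theorem.

* **(F3)** There is a computable $q$ such that, for all $e$ and $X$,
$$X<_TJ_{q(e)}(X)\qquad\text{and}\qquad J_{q(e)}(X)'\equiv_TJ_e(X').$$

Applying (F3) $n$ times gives a c.e. set $J_{q^n(e)}(\emptyset)$, with an index computable from $e$, such that
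$$J_{q^n(e)}(\emptyset)^{(n)}\equiv_TJ_e(\emptyset^{(n)}).\tag{2}$$
Recall also that $W_e^{(n)}$ computes $\emptyset^{(n)}$ and is c.e. in $\emptyset^{(n)}$, uniformly in $e$.

### 3.1 The degree in an arbitrary numbering

**Theorem 4** ([T1, Chapter 2]). *For every $n\ge0$,*
$$\mathrm{MIN}(\equiv_{T^{(n)}})\oplus\emptyset^{(n+2)}\equiv_T\emptyset^{(n+4)}.$$

This is the other application of the Forcing Lowness Lemma in [T1]. In its place, the textbook construction of a low simple set [So, §VII.1] suffices, with one extra term in the restraint.

**Lemma 5.** *Let $S$ be $\Sigma_3$ in $Y$. There are uniformly $Y$-c.e. sets $B_x$ such that $(Y\oplus B_x)'\le_TY'$ uniformly in $x$, and $B_x\le_TY$ if and only if $x\in S$.*

*Proof.* Write $x\in S\iff\exists i\,\forall a\,\exists b\,R(x,i,a,b)$ with $R\le_TY$. Fix $x$. Let $m(i,s)$ be the largest $l\le s$ such that $(\forall a<l)(\exists b\le s)\,R(x,i,a,b)$. Then $m(i,s)$ is nondecreasing in $s$, and $x\in S$ exactly when it tends to infinity for some $i$.

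Start with $B[0]=\emptyset$. At stage $s$, let $u(i,s)$ be the use of $\Phi_{i,s}^{Y\oplus B[s]}(i)$, or $0$ if this computation has not halted. Put
$$r(e,s)=\max_{i\le e}\ \max\{2e,\ u(i,s),\ m(i,s)\}.$$
Each $e\le s$ that has not yet acted looks for an element of $W^Y_{e,s}$ greater than $r(e,s)$. If there is one, $e$ *acts* by adding the least such element to $B$. Let $B_x=B$ be the resulting set.

Fix $i$, and choose a stage $s_i$ from which on no $e<i$ acts. Every number added at a stage $s\ge s_i$ exceeds both $u(i,s)$ and $m(i,s)$. So a halting computation of $\Phi_i(i)$ seen at such a stage is permanent. Hence $u(i,s)$ is bounded, and $(Y\oplus B)'$ is the limit of its $Y$-computable stage approximations. The Limit Lemma gives the uniform reduction to $Y'$.

Suppose $m(i,s)\to\infty$ for some $i$. To decide whether $z\in B$, run the construction to a stage $s\ge s_i$ with $m(i,s)\ge z$. Thus $B\le_TY$.

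Otherwise $r(e,s)$ is bounded for each $e$, so $B$ meets every infinite $Y$-c.e. set. The term $2e$ makes $B$ coinfinite. Thus $B\not\le_TY$. ∎

*Proof of Theorem 4.* Put $M=\mathrm{MIN}(\equiv_{T^{(n)}})$, $Y=\emptyset^{(n)}$ and $V_j=W_j^{(n)}$. The upper bound holds because $M$ is $\Pi_{n+4}$.

Let $A=Y\oplus B$ with $B$ c.e. in $Y$. By (2), exactly one $j\in M$ satisfies $V_j\equiv_TA$. **The oracle $M\oplus A''$ finds this $j$ uniformly.** Indeed,
$$V_j\equiv_TA\iff(\exists a,b)\ \big[\Phi_a^A=V_j\ \text{ and }\ \Phi_b^{\Phi_a^A}=A\big].$$
Since $V_j$ is uniformly c.e. in $A$, the bracket is $\Pi_2$ in $A$. So $A''$ decides it, and we can search for $j\in M$, $a$ and $b$.

We apply this twice.

First take $B=B_x$ from Lemma 5, with $S=Y'''$. Then $A''\le_TY''$ uniformly in $x$, and $x\in Y'''$ exactly when $j$ is the least index in the class of $\emptyset$. Hence $Y'''\le_TM\oplus Y''$.

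Next take $B=V_x$. Then $A''\le_TY'''$ uniformly in $x$, and $x$ belongs to the set in (F2) exactly when $j$ is the least index in the class of $\emptyset'$. Hence
$$\emptyset^{(n+4)}\le_TM\oplus Y'''\le_TM\oplus Y''.\qquad∎$$

### 3.2 The Peak Hierarchy Theorem

Write $A\equiv_{T^{(\omega)}}B$ if $A\equiv_{T^{(n)}}B$ for some $n$.

**Theorem 6** ([T1, Chapter 6]; see also [ST1]). *The set $M=\mathrm{MIN}(\equiv_{T^{(\omega)}})$ is infinite, is not hyperimmune, and has no infinite arithmetical subset.*

The thesis derives this from an auxiliary independence theorem, for which it adds Friedberg–Muchnik requirements to an infinite-injury construction. We do not reprove that auxiliary theorem, because Lemma 2 makes it unnecessary.

*Proof.* Let $\Gamma$ consist of the unions $\bigcup_nR_n$ in which $R_n$ is c.e. in $\emptyset^{(n)}$ uniformly in $n$. This class has the closure properties of §2.1, and
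$$U(e,z)\iff(\exists n)\ \langle z,n\rangle\in W_e^{\emptyset^{(n)}}$$
defines a universal member. It contains $\equiv_{T^{(\omega)}}$, because $\equiv_{T^{(n)}}$ is $\Sigma_{n+4}$ uniformly in $n$.

*The class of $\emptyset$ is $\Gamma$-complete.* This classification is due to Solovay (see [So, §XII.4]). We include a proof, using the fixed-point argument of [Sa2].

Let $S\in\Gamma$. Shifting indices by one, write $S=\bigcup_nP_n$ with $P_n$ uniformly computable from $\emptyset^{(n)}$. The $s$-$m$-$n$ and recursion theorems give a total computable $a$ with
$$W^{\emptyset^{(n)}}_{a(x,n)}=\begin{cases}\emptyset&\text{if }x\in P_n,\\ W^{\emptyset^{(n)}}_{q(a(x,n+1))}&\text{otherwise.}\end{cases}$$
Put $A_n=J_{a(x,n)}(\emptyset^{(n)})$. The set $A_0$ is c.e. uniformly in $x$.

If $x\in P_n$, then $A_n\equiv_T\emptyset^{(n)}$. Otherwise (F3) gives $A_n>_T\emptyset^{(n)}$ and $A_n'\equiv_TA_{n+1}$. So $A_0^{(n)}\equiv_TA_n$ whenever $x\notin\bigcup_{l<n}P_l$. It follows that $A_0\equiv_{T^{(\omega)}}\emptyset$ if and only if $x\in S$.

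*$M$ is infinite and not hyperimmune.* Lemma 2, with $S=\emptyset$, now gives a computable sequence $e_0,e_1,\dots$ of pairwise inequivalent indices. So $M$ has at least $i+1$ elements that are $\le\max(e_0,\dots,e_i)$. Its increasing enumeration is therefore computably bounded.

*$M$ has no infinite arithmetical subset.* As in [T1], this is the fixed-point argument of [JLSS]. Suppose $X\subseteq M$ is infinite and computable from $\emptyset^{(n)}$. Let $f(e)$ be the least element of $X$ above $e$. Then $W_{f(e)}^{(n)}$ is c.e. in $\emptyset^{(n)}$ uniformly in $e$, since the enumerating program can first compute $f(e)$ from its oracle.

By (2), there is a computable $h$ with $W_{h(e)}\equiv_{T^{(n)}}W_{f(e)}$ for all $e$. By the recursion theorem, $W_e=W_{h(e)}$ for some $e$. Then $f(e)$ is equivalent to the smaller index $e$, contradicting $f(e)\in M$. ∎

The "cutting set" of [T1] follows as it does there. List the infinite arithmetical sets as $D_0,D_1,\dots$. Each $D_k\setminus M$ is infinite, so we can choose numbers $u_k,v_k\in D_k\setminus M$, all distinct. Then $M\cup\{u_k:k\in\omega\}$ meets every $D_k$, contains none of them, and is computably majorized.
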